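\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Saint-Venant inequalities for clamped plates under compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among clamped plates of given volume carrying a uniform load and
subject to a lateral compression, the ball has the largest mean deflection. This holds
in Euclidean space, in hyperbolic space and on the sphere, in every dimension
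$d\geq2$, for all compressions up to the first Dirichlet eigenvalue of the ball. The
result was known in the Euclidean plane for small compression, and Ashbaugh, Bucur,
Laugesen and Leylekian left open the higher dimensional and curved cases. More
generally, we obtain the inequality for every operator
$(\Delta+\alpha)(\Delta+\beta)$ with $\alpha$ and $\beta$ below that eigenvalue. We
also determine the case of equality when the two factors are distinct.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the deflection of a clamped plate which carries a uniform
transverse load while being compressed along its edge. Throughout, $M$ is one of the
spaces $\R^d$, $\Hy^d$, $\Sp^d$, with $d\geq2$. We let $\Omega\subset M$ be a non-empty
open set of volume $V<|M|$, and $B$ a geodesic ball of volume $V$. Under a compression
$\sigma\geq0$, the deflection, or torsion function, solves
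\begin{equation}\label{eq:torsion}
\left\{
\begin{array}{rcll}
\Delta^2w+\sigma\Delta w&=&1&\text{in }\Omega,\\
w=\partial_nw&=&0&\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
We are interested in the torsional rigidity $T(\Omega,\sigma)=\int_\Omega w$, which is
$V$ times the mean deflection. The plate is stable as long as $\sigma$ is below the first
buckling eigenvalue $\Lambda(\Omega)$. The latter is at least the first eigenvalue
$\lambda(\Omega)$ of the Dirichlet Laplacian.

Ashbaugh, Bucur, Laugesen and Leylekian \cite{ABLL} proved that $B$ maximises
$T(\cdot,0)$ in all three geometries. In the Euclidean plane, they showed that the disk
remains optimal when $\sigma>0$ is small enough. They left open whether this is so in
higher dimensions and in curved spaces. Our first main result gives a positive answer in
all these cases, for an explicit range of compressions.

\begin{thmx}[Plates under compression]\label{thmA}
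If $0<\sigma\leq\lambda(B)$, then
\[
T(\Omega,\sigma)\leq T(B,\sigma).
\]
More generally, this holds for every $\sigma\in(0,\Lambda(B))$ such that
$\sigma\leq\lambda(\Omega)$. If moreover $\sigma<\lambda(\Omega)$, equality occurs if and
only if $\Omega$ is a ball up to a set of zero $H^2$-capacity.
\end{thmx}

The last condition means that there is a geodesic ball $B'\supset\Omega$ with
$H_0^2(\Omega)=H_0^2(B')$. In $\R^d$, the interval $(0,\lambda(B)]$ is a fraction
$j_{d/2-1}^2/j_{d/2}^2$ of the full range $(0,\Lambda(B))$. This is about $39\%$ for
$d=2$ and $49\%$ for $d=3$, and it tends to $100\%$ as $d\to\infty$. In $\Hy^d$, the
interval contains $(0,(d-1)^2/4]$ whatever the volume.

The proof rests on the fact that the operator in \eqref{eq:torsion} is a product of two
operators of second order. It is then natural to consider any such product
$(\Delta+\alpha)(\Delta+\beta)$, with clamped boundary conditions. We denote by
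$T(\Omega;\alpha,\beta)$ the corresponding torsional rigidity, so that
$T(\Omega,\sigma)=T(\Omega;\sigma,0)$.

\begin{thmx}[Factorised operators]\label{thmB}
For all real numbers $\alpha,\beta<\lambda(B)$,
\[
T(\Omega;\alpha,\beta)\leq T(B;\alpha,\beta).
\]
If $\alpha\neq\beta$, equality occurs if and only if $\Omega$ is a ball up to a set of
zero $H^2$-capacity.
\end{thmx}

\begin{remark}
One may expect Theorem~\ref{thmA} to hold for all $\sigma<\Lambda(B)$, with no condition
involving $\lambda(\Omega)$. We do not prove this; see Section~\ref{sec:beyond} for what
can be said in the remaining range. Nor do we address the other question left open in
\cite{ABLL}, which concerns non-uniform loads.
\end{remark}

\subsection*{Motivations and state-of-the-art}

For the Laplacian, the optimality of the ball is Saint-Venant's conjecture, proved by
P\'olya \cite{Pol}. For clamped plates the torsion function may change sign. The usual
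remedy is to symmetrise its positive and negative parts separately, which produces a
two-ball problem. This method was introduced for the first eigenvalue by Talenti
\cite{Tal81}, and refined by Nadirashvili \cite{Nad} and by Ashbaugh and Benguria
\cite{AB}.

The inequality of \cite{ABLL} for $\sigma=0$ comes from an asymmetric two-ball problem,
in which the lower order term carried by the negative part $w_-$ is discarded. Freitas
and Leylekian \cite{FL} extended it to plates under tension ($\sigma<0$) in $\R^d$. Their
idea is to factorise the operator, and to symmetrise a second order factor containing a
term of order zero. They apply this to the positive part, and again discard the lower
order terms of the negative part. Under compression the energy contains
$-\sigma\int|\nabla w_-|^2$, which has the wrong sign and cannot be discarded. To our
knowledge, the planar theorem of \cite{ABLL} is the only previous sharp result for
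$\sigma>0$.

There has been much recent progress on related problems. Bucur and Laugesen
\cite{BL1,BL2} developed a comparison principle for Poisson equations with mean-zero
data, and applied it to the quotients $\|\Delta u\|_q/\|u\|_p$. Rayleigh's conjecture was
proved in dimensions $4$ and $5$ by Suragan \cite{Sur} and by Dai, Sun and Zhang
\cite{DSZ1}. The latter authors also proved the P\'olya--Szeg\H{o} conjecture
$\Lambda(\Omega)\geq\Lambda(B)$ in Euclidean dimensions up to $47$ \cite{DSZ2}. A bound on
the buckling eigenvalue does not by itself give the sharp bound on $T(\Omega,\sigma)$, and
the proofs of Theorems~\ref{thmA} and~\ref{thmB} use none of these results.

\subsection*{Sketch of the proofs}

We borrow two ideas from \cite{FL}: to symmetrise at the level of second order factors,
and to treat two pieces of the problem in different ways. Here, however, the two pieces
are the two factors themselves, rather than the two nodal domains. The torsion function is
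never rearranged, so that its sign plays no role.

\subsubsection*{Factorisation}
Of the condition $\partial_nu=0$ we keep only the consequence $\int_\Omega\Delta u=0$. This
is the information retained by two-ball problems, and it is also a first step in
Weinstein's method of intermediate problems \cite{WS}. Nothing is lost for radial
functions on a ball. The relaxed problem can be solved by partial fractions. Let $Q(\gamma)$
be the integral of the solution $v_\gamma\in H_0^1(\Omega)$ of $-\Delta v-\gamma v=1$. For
$0<\sigma<\lambda(\Omega)$ we find
\begin{equation}\label{eq:relaxed}
T(\Omega,\sigma)\leq\frac1\sigma\left(\frac{VQ(\sigma)}{V+\sigma Q(\sigma)}-Q(0)\right).
\end{equation}
Both $Q(\sigma)$ and $Q(0)$ are largest for the ball, but they enter with opposite signs.
Symmetrising each of them is therefore of no use.

\subsubsection*{Hybrid symmetrisation}
We rearrange only the positive function $v_\sigma$, by Talenti's method \cite{Tal76}. The
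loss in the isoperimetric inequality is recorded in a one-dimensional weight $k$, which is
at most the weight $k_*$ of the ball. Then $Q(\sigma)$ is expressed exactly in terms of
$k$. The other quantity $Q(0)$ is bounded from below in terms of \emph{the same weight},
by a test function with the same level sets as $v_\sigma$. This is the method of
prescribed level lines of P\'olya and Szeg\H{o} \cite{PS}, in the form used by
Kohler-Jobin \cite{KJ}. The resulting one-dimensional problem turns out to be increasing
in $k$. Under compression this follows from the concavity of a flux, and for general
factors from Sturm's comparison argument.

\subsection*{Ancillary results and structure of the paper}

Section~\ref{sec:prelim} contains the preliminaries, and the one-dimensional problem is
derived in Section~\ref{sec:derivation}. Theorem~\ref{thmA} is proved in
Section~\ref{sec:A} and Theorem~\ref{thmB} in Section~\ref{sec:B}. The latter is then
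applied to forced vibrations, to elastic foundations and to the Paneitz operator. It also
extends the Saint-Venant inequality of \cite{FL} to curved spaces, and settles its case of
equality, which was left open there. Section~\ref{sec:beyond} deals with compressions
larger than $\lambda(B)$.

\subsection*{Notations}
\begin{itemize}
\item[$\cdot$] $|E|$, $P(E)$: volume and perimeter of $E\subset M$.
\item[$\cdot$] $I(m)$: perimeter of a geodesic ball of volume $m$.
\item[$\cdot$] $H_0^j(\Omega)$: closure of $C_c^\infty(\Omega)$ in $H^j(M)$.
\item[$\cdot$] $\hat f(m)=\int_0^mf$, for $f\in L^2(0,V)$.
\item[$\cdot$] $j_\mu$: first positive zero of the Bessel function $J_\mu$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use two classical facts, for which we refer to \cite{Rit,Cha}. The first is the
isoperimetric inequality in $M$: if $0<|E|<|M|$, then $P(E)\geq I(|E|)$, with equality
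only if $E$ is a geodesic ball up to a null set. The second is the Faber--Krahn inequality
$\lambda(\Omega)\geq\lambda(B)>0$.

\subsection*{Second order factors}

Since $\Omega$ has finite volume, its Dirichlet Laplacian has compact resolvent. Let
$(\varphi_j)$ be an orthonormal basis of eigenfunctions, with eigenvalues
$\lambda_j\geq\lambda(\Omega)$. Put $c_j=\int_\Omega\varphi_j$, so that $\sum c_j^2=V$. For
$\gamma<\lambda(\Omega)$, let $v_\gamma\in H_0^1(\Omega)$ be the weak solution of
$-\Delta v-\gamma v=1$. Then
\begin{equation}\label{eq:Q}
Q(\gamma):=\int_\Omega v_\gamma=\sum_j\frac{c_j^2}{\lambda_j-\gamma}
=\max_{v\in H_0^1(\Omega)}\int_\Omega\left(2v+\gamma v^2-|\nabla v|^2\right).
\end{equation}
Testing the equation with the negative part of $v_\gamma$ gives $v_\gamma\geq0$. If
$\gamma<0$, testing with $(v_\gamma-1/|\gamma|)_+$ gives $v_\gamma\leq1/|\gamma|$. Hence
$1+\gamma v_\gamma\geq0$ in all cases.

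\subsection*{Torsion function and torsional rigidity}

A function $u=\sum u_j\varphi_j$ in $H_0^2(\Omega)$ belongs to the domain of the Dirichlet
Laplacian, and $\int_\Omega\Delta u=0$. Its energy is
\[
E_{\alpha,\beta}(u)=\int_\Omega(\Delta u+\alpha u)(\Delta u+\beta u)
=\sum_j(\lambda_j-\alpha)(\lambda_j-\beta)u_j^2.
\]
In particular $E_{\sigma,0}(u)=\int_\Omega(\Delta u)^2-\sigma\int_\Omega|\nabla u|^2$, and
$\Lambda(\Omega)$ is the largest $\sigma$ for which this form is non-negative on
$H_0^2(\Omega)$. Thus $\Lambda(\Omega)\geq\lambda(\Omega)$. The inequality is strict for
$B$, whose first Dirichlet eigenfunction has non-zero normal derivative. We define
\begin{equation}\label{eq:T}
T(\Omega;\alpha,\beta)=\sup_{u\in H_0^2(\Omega)}\left(2\int_\Omega u-E_{\alpha,\beta}(u)\right).
\end{equation}
The energy is coercive if $\alpha,\beta<\lambda(\Omega)$, and also if $\beta=0$ and
$\alpha<\Lambda(\Omega)$. In these cases there is a unique maximiser $w$. It is the
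torsion function, it is smooth in $\Omega$, and $T=\int_\Omega w$.

The following observation will be used for the cases of equality.

\begin{lemma}\label{lem:cap}
Let $B'$ be a geodesic ball such that $E_{\alpha,\beta}$ is coercive on $H_0^2(B')$ and
the torsion function $w$ of $B'$ is positive in $B'$. If $\Omega$ coincides with $B'$ up
to a null set and $T(\Omega;\alpha,\beta)=T(B';\alpha,\beta)$, then $\Omega\subset B'$
and $H_0^2(\Omega)=H_0^2(B')$.
\end{lemma}

\begin{proof}
The open set $\Omega\setminus\overline{B'}$ is null, hence empty, and so
$\Omega\subset B'$. The supremum \eqref{eq:T} over the closed subspace $H_0^2(\Omega)$ of
$H_0^2(B')$ is attained. By uniqueness of the maximiser in $H_0^2(B')$, we get
$w\in H_0^2(\Omega)$. If $\varphi\in C_c^\infty(B')$, then $\varphi/w\in C_c^\infty(B')$,
and therefore $\varphi=(\varphi/w)w\in H_0^2(\Omega)$.
\end{proof}

\subsection*{Radial functions and weights}

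Let $k_*=I^{-2}$ on $(0,V]$. Since $I(m)$ behaves like $m^{1-1/d}$ near $0$, the function
$mk_*(m)$ is integrable. We call \emph{weight} any measurable function $k$ on $(0,V)$
with $0\leq k\leq k_*$. To a weight we associate the operator
\[
K_kf(m)=\int_m^Vk(s)\hat f(s)\,ds,\qquad f\in L^2(0,V).
\]

We identify a radial function on $B$ with a function of $m\in(0,V)$, the volume of the
concentric ball passing through the point. Then $u=K_{k_*}f$ is the solution in
$H^2\cap H_0^1(B)$ of $-\Delta u=f$, and
\begin{equation}\label{eq:radial}
\int_Bu=\int_0^Vk_*m\hat f,\qquad\int_B|\nabla u|^2=\int_0^Vk_*\hat f^{\,2},\qquad
u\in H_0^2(B)\iff\hat f(V)=0.
\end{equation}
In particular $\int k_*\hat f^{\,2}\leq\lambda(B)^{-1}\int f^2$. For any weight, Fubini's
theorem then gives
\begin{equation}\label{eq:fubini}
\int_0^Vg\,K_kf=\int_0^Vk\hat f\hat g,\qquad f,g\in L^2(0,V).
\end{equation}
So $K_k$ is self-adjoint on $L^2(0,V)$, and $0\leq K_k\leq\lambda(B)^{-1}$. For
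$\gamma<\lambda(B)$ we may therefore define
\[
f_\gamma=(1-\gamma K_k)^{-1}1,\qquad\Phi_\gamma=\hat f_\gamma,\qquad
q(k,\gamma)=\int_0^VK_kf_\gamma.
\]
Note that
\begin{equation}\label{eq:ode}
f_\gamma'=-\gamma k\Phi_\gamma,\qquad f_\gamma(V)=1,\qquad
\Phi_\gamma(V)=V+\gamma q(k,\gamma).
\end{equation}
For $k=k_*$, the functions $K_kf_\gamma$ and $q(k,\gamma)$ are the $v_\gamma$ and
$Q(\gamma)$ of the ball.

\begin{lemma}\label{lem:f}
For every weight $k$ and every $\gamma<\lambda(B)$, the function $f_\gamma$ is continuous
and positive on $[0,V]$.
\end{lemma}

\begin{proof}
Since $|(K_kf)'|\leq mk_*\|f\|_\infty$, the operator $K_k$ is compact on $C([0,V])$. As
$1-\gamma K_k$ is injective, it is invertible on that space, and $f_\gamma$ is
continuous.

If $\gamma\geq0$, the Neumann series gives $f_\gamma\geq1$. Let $\gamma<0$, so that
$f_\gamma(m)=f_\gamma(0)+|\gamma|\int_0^mk\Phi_\gamma$. If $f_\gamma(0)=0$, then
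\[
|f_\gamma(m)|\leq|\gamma|\int_0^msk_*(s)\max_{[0,s]}|f_\gamma|\,ds,
\]
and Gronwall's lemma gives $f_\gamma\equiv0$, contrary to $f_\gamma(V)=1$. So
$f_\gamma(0)\neq0$. Now $|f_\gamma|$ is non-decreasing as long as $f_\gamma$ keeps its
initial sign. Hence it keeps this sign on $[0,V]$, and the sign is that of
$f_\gamma(V)=1$.
\end{proof}

\section{Derivation of a one-dimensional problem}\label{sec:derivation}

\subsection{Factorisation}

We first bound the torsional rigidity in terms of the two factors. The parameter $a$
below is a Lagrange multiplier for the condition $\int_\Omega\Delta u=0$.

\begin{proposition}\label{prop:factor}
Let $\beta<\alpha<\lambda(\Omega)$. For every $a\in\R$,
\begin{equation}\label{eq:factor}
T(\Omega;\alpha,\beta)\leq a^2V+\frac{(1-a\alpha)^2Q(\alpha)-(1-a\beta)^2Q(\beta)}{\alpha-\beta}.
\end{equation}
If the function
\begin{equation}\label{eq:ua}
u_a=\frac{(1-a\alpha)v_\alpha-(1-a\beta)v_\beta}{\alpha-\beta}
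\end{equation}
belongs to $H_0^2(\Omega)$, then it is the torsion function and equality holds.
\end{proposition}

\begin{proof}
Let $u=\sum u_j\varphi_j\in H_0^2(\Omega)$. As $\int_\Omega\Delta u=0$, we have
\begin{align*}
2\int_\Omega u-E_{\alpha,\beta}(u)
&=\sum_j\Big(2c_j(1-a\lambda_j)u_j-(\lambda_j-\alpha)(\lambda_j-\beta)u_j^2\Big)\\
&\leq\sum_j\frac{c_j^2(1-a\lambda_j)^2}{(\lambda_j-\alpha)(\lambda_j-\beta)}.
\end{align*}
Inequality \eqref{eq:factor} follows from \eqref{eq:Q} and the identity
\[
\frac{(1-ax)^2}{(x-\alpha)(x-\beta)}
=a^2+\frac1{\alpha-\beta}\left(\frac{(1-a\alpha)^2}{x-\alpha}-\frac{(1-a\beta)^2}{x-\beta}\right).
\]
Equality holds in the estimate exactly when
$(\lambda_j-\alpha)(\lambda_j-\beta)u_j=c_j(1-a\lambda_j)$ for all $j$, that is, when
$u=u_a$.
\end{proof}

\subsection{Hybrid symmetrisation of the factors}

The next proposition describes both factors through a single weight. Given $v\geq0$ on
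$\Omega$, we write $\mu(t)=|\{v>t\}|$ and $v^*(m)=\inf\{t\geq0:\mu(t)\leq m\}$ for
$0<m\leq V$. In particular $v^*(V)=0$.

\begin{proposition}\label{prop:hybrid}
Let $\alpha<\lambda(\Omega)$, $v=v_\alpha$ and $\Phi(m)=\int_0^m(1+\alpha v^*)$. There
exists a weight $k$ with the following properties.
\begin{enumerate}
\item $v^*=K_k(1+\alpha v^*)$. In particular, $Q(\alpha)=q(k,\alpha)$ if
$\alpha<\lambda(B)$.
\item $Q(\beta)\geq q(k,\beta)$ for every $\beta<\lambda(B)$.
\item If $k=k_*$ a.e., then $\Omega$ is a geodesic ball up to a null set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be a bounded Borel function on $(0,\infty)$. We test the equation of $v$ with
$\int_0^vg^2\in H_0^1(\Omega)$. Since $\int_{\{v>t\}}(1+\alpha v)=\Phi(\mu(t))$, this
gives
\begin{equation}\label{eq:energy}
\int_\Omega g(v)^2|\nabla v|^2=\int_0^\infty g(t)^2\,\Phi(\mu(t))\,dt.
\end{equation}

(1) Let $0<m_1<m_2\leq V$ and $t_i=v^*(m_i)$. The set $\{t_2<v<t_1\}$ has volume at most
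$m_2-m_1$, and $\mu(t)\in[m_1,m_2]$ for $t_2<t<t_1$. By the coarea formula, the
Cauchy--Schwarz inequality, and \eqref{eq:energy} with $g$ the indicator function of
$(t_2,t_1)$,
\begin{equation}\label{eq:talenti}
\left(\int_{t_2}^{t_1}P(\{v>t\})\,dt\right)^2\leq(m_2-m_1)\int_{t_2}^{t_1}\Phi(\mu(t))\,dt.
\end{equation}
Recall that $\Phi\geq0$. By the isoperimetric inequality,
\[
(t_1-t_2)\min_{[m_1,m_2]}I^2\leq(m_2-m_1)\max_{[m_1,m_2]}\Phi.
\]
Thus $v^*$ is locally Lipschitz on $(0,V]$, and $0\leq-(v^*)'\leq k_*\Phi$ a.e. Choose a
weight $k$ such that
\[
-(v^*)'=k\Phi\quad\text{a.e.}
\]
Integrating from $m$ to $V$ gives $v^*=K_k(1+\alpha v^*)$. If $\alpha<\lambda(B)$, it
follows that $1+\alpha v^*=f_\alpha$, whence $Q(\alpha)=\int v^*=q(k,\alpha)$.

Let us record that $\Phi(m)\geq\delta m$ for some $\delta>0$. This is clear if
$\alpha\geq0$, and follows from Lemma~\ref{lem:f} if $\alpha<0$.

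(2) If $(v^*)'(s)$ exists and is non-zero, then $\mu(v^*(s))=s$, since $v^*$ is constant
on $[\mu(v^*(s)),s]$. The change of variables $t=v^*(s)$ therefore gives, for every
non-negative Borel function $h$,
\begin{equation}\label{eq:change}
\int_0^{v^*(m)}h(\mu(t))\,dt=\int_m^Vh\,k\Phi,\qquad0<m\leq V.
\end{equation}
Put $g(t)=(\Phi_\beta/\Phi)(\mu(t))$ if $\mu(t)>0$, and $g(t)=0$ otherwise. This function
is bounded, by Lemma~\ref{lem:f} and the lower bound on $\Phi$. Let $G(t)=\int_0^tg$ and
$z=K_kf_\beta$. Then $G(v)\in H_0^1(\Omega)$. By \eqref{eq:change} we have $G(v^*)=z$, so
$G(v)$ and $z$ are equimeasurable. Moreover, by \eqref{eq:energy}, \eqref{eq:change} and
\eqref{eq:fubini},
\[
\int_\Omega|\nabla G(v)|^2=\int_0^Vk\Phi_\beta^2=\int_0^Vf_\beta z=\int_0^V(z+\beta z^2).
\]
Using $G(v)$ as a test function in \eqref{eq:Q}, we obtain
$Q(\beta)\geq\int_0^Vz=q(k,\beta)$.

(3) If $k=k_*$ a.e., then $v^*$ is of class $C^1$, with $(v^*)'=-\Phi/I^2<0$. Dividing
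\eqref{eq:talenti} by $(t_1-t_2)^2$ and letting $t_1-t_2\to0$, we find
$P(\{v>t\})\leq I(\mu(t))$ for a.e.\ $t\in(0,\sup v)$. For these $t$, the set $\{v>t\}$
is a geodesic ball up to a null set. The balls are nested, and their volumes tend to $V$
as $t\to0$. Their union is a geodesic ball, which coincides with $\Omega$ up to a null
set.
\end{proof}

\section{Plates under compression}\label{sec:A}

Under compression, the one-dimensional problem is solved by transferring a flux to the
ball. This yields the inequality with a remainder.

\begin{proposition}\label{prop:compression}
Let $0<\sigma<\lambda(\Omega)$, let $k$ and $\Phi$ be given by
Proposition~\ref{prop:hybrid} with $\alpha=\sigma$, and set
\[
F(m)=\frac1\sigma\left(\frac{V\Phi(m)}{\Phi(V)}-m\right).
\]
Then $F>0$ on $(0,V)$, the radial function $u=K_{k_*}F'$ belongs to $H_0^2(B)$ and is
positive in $B$, and
\begin{equation}\label{eq:remainder}
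T(\Omega,\sigma)+\int_0^V(k_*-k)(2mF+\sigma F^2)\leq2\int_Bu-E_{\sigma,0}(u).
\end{equation}
\end{proposition}

\begin{proof}
We have $F(0)=F(V)=0$, and $F'$ is the sum of a constant and of $Vv^*/\Phi(V)$. The
function $v^*$ is square integrable, non-increasing and not constant. Hence $F$ is concave
and positive on $(0,V)$. The claims on $u$ follow from \eqref{eq:radial} and from
$u(m)=\int_m^Vk_*F$.

Apply Proposition~\ref{prop:factor} with $\alpha=\sigma$, $\beta=0$ and
$a=Q(\sigma)/(V+\sigma Q(\sigma))$. This gives \eqref{eq:relaxed}. Now
$V+\sigma Q(\sigma)=\Phi(V)$, while Proposition~\ref{prop:hybrid} and \eqref{eq:fubini}
give
\[
Q(\sigma)=\int_0^Vv^*=\int_0^Vkm\Phi,\qquad Q(0)\geq q(k,0)=\int_0^Vkm^2.
\]
Therefore
\[
T(\Omega,\sigma)\leq\int_0^VkmF.
\]
On the other hand $\int F'=0$, so that, using \eqref{eq:fubini} again,
\[
\int_0^V(F')^2=\frac V{\Phi(V)}\int_0^VF'v^*=\frac V{\Phi(V)}\int_0^Vk\Phi F
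=\int_0^Vk(m+\sigma F)F.
\]
Combining the last two relations, we obtain
\[
T(\Omega,\sigma)\leq\int_0^Vk(2mF+\sigma F^2)-\int_0^V(F')^2.
\]
By \eqref{eq:radial}, the right-hand side with $k_*$ in place of $k$ equals
$2\int_Bu-E_{\sigma,0}(u)$. This is \eqref{eq:remainder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\lambda(B)\leq\lambda(\Omega)$ and $\lambda(B)<\Lambda(B)$, the first assertion is
a particular case of the second. So let $0<\sigma<\Lambda(B)$.

Suppose first that $\sigma<\lambda(\Omega)$. In \eqref{eq:remainder}, the integral on the
left is non-negative and the right-hand side is at most $T(B,\sigma)$. This proves the
inequality. If equality holds, then $k=k_*$ a.e., because $F>0$, and the positive function
$u$ is the torsion function of $B$. By Proposition~\ref{prop:hybrid}(3) and
Lemma~\ref{lem:cap}, $\Omega$ is a ball up to a set of zero $H^2$-capacity. The converse
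is clear from \eqref{eq:T}.

Suppose now that $\sigma=\lambda(\Omega)$. For $\varphi\in H_0^2(\Omega)$ and
$0<\sigma'<\sigma$, we have
\[
2\int_\Omega\varphi-E_{\sigma',0}(\varphi)\leq T(B,\sigma')\leq T(B,\sigma).
\]
We conclude by letting $\sigma'\to\sigma$ and taking the supremum over $\varphi$.
\end{proof}

\section{Factorised operators}\label{sec:B}

\subsection{Resolution of the one-dimensional problem}

Fix $\beta<\alpha<\lambda(B)$. For a weight $k$, define
\begin{equation}\label{eq:1d}
\cT(k)=\inf_{a\in\R}\left(a^2V+\frac{(1-a\alpha)^2q(k,\alpha)-(1-a\beta)^2q(k,\beta)}{\alpha-\beta}\right).
\end{equation}

\begin{proposition}\label{prop:monotone}
For every weight $k$ we have $\cT(k)\leq\cT(k_*)$, with equality only if $k=k_*$ a.e.
Moreover $\cT(k_*)=T(B;\alpha,\beta)$, and the torsion function of $B$ is positive.
\end{proposition}

\begin{proof}
We begin with two facts valid for any weight. First, by \eqref{eq:ode}, the coefficient
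of $a^2$ in \eqref{eq:1d} is
\[
\frac{\alpha\Phi_\alpha(V)-\beta\Phi_\beta(V)}{\alpha-\beta}=\int_0^Vf_\alpha f_\beta>0.
\]
To check the identity, write $1=f_\beta-\beta K_kf_\beta$ in
$\Phi_\alpha(V)=\int f_\alpha\cdot1$, and argue symmetrically for $\Phi_\beta(V)$. Hence
the infimum is attained at a unique $a$. Differentiating in $a$, we find that it is
characterised by $(1-a\alpha)\Phi_\alpha(V)=(1-a\beta)\Phi_\beta(V)$. Solving for $a$
gives
\begin{equation}\label{eq:c}
(1-a\alpha)\Phi_\alpha(V)=(1-a\beta)\Phi_\beta(V)=c,\qquad
c:=\frac{\Phi_\alpha(V)\Phi_\beta(V)}{\int_0^Vf_\alpha f_\beta}>0.
\end{equation}

Second, the Wronskian $f_\alpha\Phi_\beta-f_\beta\Phi_\alpha$ vanishes at $0$. By
\eqref{eq:ode}, its derivative is $-(\alpha-\beta)k\Phi_\alpha\Phi_\beta$. If $k>0$ a.e.,
it follows that $\Phi_\alpha/\Phi_\beta$ is strictly decreasing, so that
\begin{equation}\label{eq:sturm}
\frac{\Phi_\alpha(m)}{\Phi_\alpha(V)}>\frac{\Phi_\beta(m)}{\Phi_\beta(V)}>0,\qquad0<m<V.
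\end{equation}

Now let $k_t=(1-t)k+tk_*$ for $t\in[0,1]$, and write $K=K_{k_t}$. This operator is affine
in $t$, and the derivative of $K(1-\gamma K)^{-1}$ is
$(1-\gamma K)^{-1}(K_{k_*}-K_k)(1-\gamma K)^{-1}$. By \eqref{eq:fubini},
\[
\frac{d}{dt}q(k_t,\gamma)=\int_0^V(k_*-k)\Phi_\gamma^2,
\]
where $\Phi_\gamma$ is now associated with $k_t$. The minimiser $a$ depends smoothly on
$t$, and its variation does not contribute to the derivative of the minimum. Thus, by
\eqref{eq:c},
\[
\frac{d}{dt}\cT(k_t)=\frac{c^2}{\alpha-\beta}\int_0^V(k_*-k)
\left(\frac{\Phi_\alpha^2}{\Phi_\alpha(V)^2}-\frac{\Phi_\beta^2}{\Phi_\beta(V)^2}\right).
\]
For $t>0$ we have $k_t>0$, so \eqref{eq:sturm} applies. The derivative is therefore
positive unless $k=k_*$ a.e. This proves the first assertion.

Finally, take $k=k_*$ and the corresponding minimiser $a$. On $B$ we have
$-\Delta v_\gamma=f_\gamma$. So the function \eqref{eq:ua} is $u_a=K_{k_*}F'$, where
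\[
F=\frac c{\alpha-\beta}\left(\frac{\Phi_\alpha}{\Phi_\alpha(V)}-\frac{\Phi_\beta}{\Phi_\beta(V)}\right).
\]
Since $F(V)=0$, we have $u_a\in H_0^2(B)$. By Proposition~\ref{prop:factor}, $u_a$ is the
torsion function and $T(B;\alpha,\beta)=\cT(k_*)$. By \eqref{eq:sturm}, $F>0$ on $(0,V)$,
and hence $u_a>0$ in $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

By symmetry we may assume that $\beta\leq\alpha$. Suppose first that $\beta<\alpha$, and
let $k$ be the weight of Proposition~\ref{prop:hybrid}. Then $Q(\alpha)=q(k,\alpha)$ and
$Q(\beta)\geq q(k,\beta)$. The coefficient of $Q(\beta)$ in \eqref{eq:factor} is
non-positive. Hence Propositions~\ref{prop:factor} and~\ref{prop:monotone} give
\[
T(\Omega;\alpha,\beta)\leq\cT(k)\leq\cT(k_*)=T(B;\alpha,\beta).
\]
If equality holds, then $k=k_*$ a.e., and we conclude by
Proposition~\ref{prop:hybrid}(3) and Lemma~\ref{lem:cap}. The converse is again clear.

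Suppose now that $\beta=\alpha$. For $\beta'<\alpha$ we have
$E_{\alpha,\beta'}\geq E_{\alpha,\alpha}$ on $H_0^2(B)$. Therefore, for every
$\varphi\in H_0^2(\Omega)$,
\[
2\int_\Omega\varphi-E_{\alpha,\beta'}(\varphi)\leq T(B;\alpha,\beta')\leq T(B;\alpha,\alpha).
\]
It remains to let $\beta'\to\alpha$. \qed

\subsection{Examples}

\begin{corollary}
Among open sets of given volume, the ball maximises the torsional rigidity of each of the
following operators, with clamped boundary conditions. It is the only maximiser, up to
sets of zero $H^2$-capacity.
\begin{enumerate}
\item $\Delta^2-\omega^2$ with $0<\omega<\lambda(B)$ (a plate under a time-periodic
load).
\item $\Delta^2-\tau\Delta+\kappa$ with $\tau>0$ and $0\leq4\kappa<\tau^2$ (a plate under
tension, on an elastic foundation).
\item The Paneitz operator of $\Hy^d$, or of $\Sp^d$ with $d\geq4$.
\end{enumerate}
\end{corollary}

\begin{proof}
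In (1), take $\alpha=\omega$ and $\beta=-\omega$. In (2), the roots of
$x^2+\tau x+\kappa$ are real, distinct and non-positive. The Paneitz operator is
$L(L+2)$ on $\Hy^d$, with $L=-\Delta-d(d-2)/4$, and $d(d-2)/4<(d-1)^2/4\leq\lambda(B)$.
On $\Sp^d$ it is $L(L-2)$, with $L=-\Delta+d(d-2)/4$, and both roots are non-positive
when $d\geq4$.
\end{proof}

For $\kappa=0$ and $M=\R^d$, the inequality in (2) is \cite[Theorem B]{FL}.

\section{Larger compressions}\label{sec:beyond}

In this section $M=\R^d$. Theorem~\ref{thmA} covers the full range
$0<\sigma<\Lambda(B)$ as soon as $\lambda(\Omega)\geq\Lambda(B)$. For the other sets, it
implies a bound which is not sharp, but which is close to sharp in the plane.

\begin{proposition}
Assume that $\Lambda(\Omega)\geq\Lambda(B)$, and let $\lambda(B)\leq\sigma<\Lambda(B)$.
Then
\begin{equation}\label{eq:beyond}
T(\Omega,\sigma)\leq\frac{\Lambda(B)-\lambda(B)}{\Lambda(B)-\sigma}\,T(B,\lambda(B)).
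\end{equation}
When $d=2$, it follows that $T(\Omega,\sigma)\leq1.083\,T(B,\sigma)$.
\end{proposition}

The assumption is the P\'olya--Szeg\H{o} inequality, which is proved in the preprint
\cite{DSZ2} for bounded domains in dimensions up to $47$.

\begin{proof}
Write $\lambda=\lambda(B)$, $\Lambda=\Lambda(B)$ and
$\theta=(\Lambda-\sigma)/(\Lambda-\lambda)$. On $H_0^2(\Omega)$ we have
\[
E_{\sigma,0}=\theta E_{\lambda,0}+(1-\theta)E_{\Lambda,0}\geq\theta E_{\lambda,0}.
\]
Hence $T(\Omega,\sigma)\leq T(\Omega,\lambda)/\theta$, and \eqref{eq:beyond} follows from
Theorem~\ref{thmA}.

Let $d=2$. By scaling we may assume that $B$ is the unit disk, so that $\lambda=j_0^2$
and $\Lambda=j_1^2$. By Proposition~\ref{prop:monotone}, \eqref{eq:relaxed} is an
equality on $B$ for compressions $\sigma'\in(0,\lambda)$. Moreover $Q(0)=\pi/8$, and
$Q(\sigma')\to\infty$ as $\sigma'\to\lambda$. Thus
\[
T(B,\lambda)=\frac\pi\lambda\left(\frac1\lambda-\frac18\right).
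\]
The buckling eigenfunction $\psi=J_0(j_1r)-J_0(j_1)$ satisfies
$(\int_B\psi)^2=\frac\pi\Lambda\int_B|\nabla\psi|^2$. Testing \eqref{eq:T} with its
multiples gives $T(B,\sigma)\geq\pi/(\Lambda(\Lambda-\sigma))$. Therefore
\[
\frac{T(\Omega,\sigma)}{T(B,\sigma)}\leq\frac{j_1^2(j_1^2-j_0^2)(8-j_0^2)}{8j_0^4}=1.0824\ldots\qedhere
\]
\end{proof}

\begin{remark}
The sharp inequality on the full range cannot follow from the relaxation used in this
paper. Let $\Omega$ consist of two disjoint balls of equal volume, and let $u$ be the
difference of their normalised positive Dirichlet ground states. Then $u$ vanishes on
$\partial\Omega$ and $\int_\Omega\Delta u=0$, but $E_{\sigma,0}(u)<0$ for
$\sigma>2^{2/d}\lambda(B)$. This threshold is smaller than $\Lambda(B)$ by the
Krahn--Szeg\H{o} inequality, since $\Lambda(B)$ is the second Dirichlet eigenvalue of
$B$.
\end{remark}

\end{document}
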